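\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\kk}{\kappa}
\title{\bf Optimal Functional Inequalities and Uniform Ergodicity for Stable-Like and L\'evy Type Dirichlet Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Let $\mu(\dd x)=\e^{-V(x)}\dd x$ be a probability measure on $\R^d$ with $V$ merely measurable, let $\nu$ be a symmetric L\'evy density, and let
$$\E(f,f)=\iint (f(x)-f(y))^2\nu(x-y)\,\dd y\,\mu(\dd x).$$
For a class of kernels containing the stable and mixed stable ones, we determine the best Poincar\'e constant and the best super and weak Poincar\'e rate functions, up to constants independent of $V$. The same quantities give two-sided bounds for the spectral projections and the semigroup. In particular, the spectral gap is comparable to the rate of uniform ergodicity. For general locally regular kernels we find the heaviest tails compatible with a spectral gap, and we characterize the kernels for which domination of $\mu$ by $\nu$ is the exact criterion.
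\end{abstract}

\section{Introduction}

Poincar\'e type inequalities are statements in $L^2$, and in general they carry less information than estimates in $L^\infty$. A spectral gap does not imply uniform ergodicity, and a log-Sobolev inequality does not imply a bounded heat kernel at any time; the Ornstein--Uhlenbeck diffusion shows both. We refer to \cite{Wbook} for the general theory.

For the stable kernel $\nu(z)=|z|^{-d-\alpha}$, $\alpha\in(0,2)$, F.-Y. Wang and J. Wang \cite[Theorem 1.1]{WW} gave criteria in terms of
$$\Phi(r)=\inf_{|x|\ge r}\frac{\e^{V(x)}}{(1+|x|)^{d+\alpha}},\qquad \Phi^{-1}(r)=\inf\{s\ge0:\Phi(s)\ge r\}.$$
Under smoothness and decay assumptions, they proved the Poincar\'e inequality when $\Phi(0)>0$ and a super Poincar\'e inequality when $\Phi\uparrow\infty$. They also obtained a weak Poincar\'e inequality. The smoothness was removed in \cite{CW,W14}, where other kernels are treated as well, and perturbations were studied in \cite{CWW}. These criteria are sufficient conditions with upper bounds on the rates. Our aims are to find the true rates for every $V$, to show that they govern the semigroup in $L^\infty$, and to decide for which kernels such a criterion is exact.

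An example suggests what to expect. Take the stable kernel and $\e^{-V(x)}\asymp(1+|x|)^{-d-\ve}$. From a distant point $x$, the associated process jumps into the unit ball at a rate of order $|x|^{\ve-\alpha}$. The condition $\ve\ge\alpha$ for a spectral gap therefore says that this rate is bounded below, which is a much stronger property. For rough $V$ no pointwise bound of this kind follows from the spectral gap. Proposition \ref{key} below provides a substitute.

Throughout, $V:\R^d\to\R$ is measurable and $\mu(\dd x)=\e^{-V(x)}\dd x$ is a probability measure. After a translation we assume that $\mu(x_i>0)=1/2$ for $1\le i\le d$. The Borel function $\nu\ge0$ is even, satisfies $\int(1\wedge|z|^2)\nu(z)\dd z<\infty$, and $\nu(0):=\infty$. Set
$$\Gamma(f)(x)=\int (f(x)-f(y))^2\nu(x-y)\,\dd y,\qquad \E(f)=\E(f,f)=\mu(\Gamma(f)).$$
With domain $\D=\{f\in L^2(\mu):\E(f)<\infty\}$ this is a Dirichlet form, and $\D$ contains the bounded Lipschitz functions. Let $L$ be its generator, $P_t=\e^{tL}$ and $E_\lambda=1_{[0,\lambda]}(-L)$. We write $\|\cdot\|_{p\to q}$ for the operator norm from $L^p(\mu)$ to $L^q(\mu)$. The semigroup is \emph{uniformly ergodic} if $\|P_t-\mu\|_{\infty\to\infty}\to0$ as $t\to\infty$.

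Let $C_P,\beta(t),\xi(t)\in[0,\infty]$ be the \emph{smallest} numbers such that, for $f\in\D$,
\begin{align*}
\mu(f^2)&\le C_P\,\E(f), &&\mu(f)=0,\\
\mu(f^2)&\le t\,\E(f)+\beta(t)\,\mu(|f|)^2,\\
\mu(f^2)&\le t\,\E(f)+\xi(t)\,\|f\|_\infty^2, &&\mu(f)=0,\ f\text{ bounded}.
\end{align*}
Thus the best weak Poincar\'e rate in the notation of \cite{WW} is $\tilde\beta(r)=\inf\{t:\xi(t)\le r\}$. Our only assumption concerns the kernel.

\medskip\noindent{\bf (H)} There are $K\ge1$, $t_0\in(0,\infty]$ and, for each $t\in(0,t_0)$, a length $\ell=\ell_t>0$ such that $\kk_t:=1\wedge(t\ell^d\nu)$ satisfies
\begin{itemize}
\item[(H1)] $\kk_t(x+z)\le K\kk_t(x)$ for $x\in\R^d$ and $|z|\le\ell$;
\item[(H2)] $\kk_t*\kk_t\le K\ell^d\kk_t$;
\item[(H3)] $t\int\log(1+|z|^2/\ell^2)\,\nu(z)\,\dd z\le K$.
\end{itemize}

Condition (H2) is a scaled form of the direct jump property of \cite{KS}. The stable kernel satisfies (H) with $t_0=\infty$ and $\ell=t^{1/\alpha}$. So does $\nu(z)\asymp|z|^{-d}/\varphi(|z|)$ with $\ell=\varphi^{-1}(t)$, if $\varphi(r)r^{-\alpha_1}$ increases and $\varphi(r)r^{-\alpha_2}$ decreases for some $0<\alpha_1\le\alpha_2<2$. Indeed, $\kk_t$ is then comparable to $1$ on $B(0,2\ell)$, and everywhere to a radially decreasing doubling function with integral $O(\ell^d)$. This gives (H1). It also gives (H2), since $|y|\vee|x-y|\ge|x|/2$. Condition (H3) follows from the two power bounds on $\varphi$. The tempered kernel $\e^{-\gamma|z|}|z|^{-d-\alpha}$ of \cite{MRS} satisfies (H) with $t_0=1$ and $\ell=t^{1/\alpha}$, because $\e^{-\gamma|y|-\gamma|x-y|}\le\e^{-\gamma|x|}$.

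Let $\omega$ be the volume of the unit ball and $\delta=\omega/(2^{d+1}K^3)$. Define
\begin{align*}
A_t&=\{x:\mu(B(x,\ell))>K^3\kk_t(x)\}, & a(t)&=\mu(A_t),\\
H_t&=\{x:\mu(B(x,\ell))\ge\delta\,\kk_t*\mu(x)\}, & b(t)&=\sup_{x\in H_t}\frac1{\mu(B(x,\ell))}.
\end{align*}
The three parts of our first theorem correspond to those of \cite[Theorem 1.1]{WW}. Infinite values are allowed.

\begin{thm}\label{T1}
Assume {\rm(H)}. There is $C=C(d,K)$ such that the following hold for every $V$.
\begin{enumerate}
\item[$(1)$] If $t_0=\infty$ and $T=\inf\{t>0:a(t)=0\}$, then $T/C\le C_P\le CT$ and
$$\e^{-t/C_P}\le\|P_t-\mu\|_{\infty\to\infty}\le4\,\e^{-t/(CC_P)},\qquad t>0.$$
\item[$(2)$] For $0<t<t_0$,
$$\beta(Ct)\le\|E_{1/(Ct)}\|_{1\to\infty}\le C\,b(t)\le C^2\beta(t/C).$$
\item[$(3)$] For $0<t<t_0$,
$$\xi(Ct)\le\|E_{1/(Ct)}-\mu\|_{\infty\to2}^2\le C\,a(t)\le C^2\xi(t/C).$$
\end{enumerate}
\end{thm}

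The bounds on $E_\lambda$ let us pass to the semigroup without the losses of the general theory.

\begin{thm}\label{T2}
Assume {\rm(H)}. There is $C=C(d,K)$ such that, for every $V$ and $0<t<t_0$,
\begin{align*}
C^{-1}\sup_{r\le t}\e^{-Ct/r}b(r)&\le\|P_t\|_{1\to\infty}\le C\sup_{r\le t}\e^{-t/(Cr)}b(r),\\
C^{-1}\sup_{r\le t}\e^{-Ct/r}a(r)&\le\|P_t-\mu\|_{\infty\to2}^2\le C\sup_{r\le t}\e^{-t/(Cr)}a(r).
\end{align*}
If $\beta(r)<\infty$ for all $r>0$, then $P_t$ is compact on $L^1(\mu)$ and on $L^\infty(\mu)$ for all $t>0$.
\end{thm}

For the stable kernel, the rate in \cite[Theorem 1.1(2)]{WW} involves the supremum and infimum of $\e^V$ on large balls. The next result removes them and gives an exact test for ultracontractivity.

\begin{cor}\label{C1}
Let $\nu(z)=|z|^{-d-\alpha}$.
\begin{enumerate}
\item[$(1)$] If $\Phi\uparrow\infty$, there is $c>0$ such that
$$\beta(t)\le c\,t^{-1-d/\alpha}\big(1+\Phi^{-1}(c/t)\big)^{d+\alpha},\qquad 0<t\le1.$$
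\item[$(2)$] Let $\varrho(x)=(\log|x|)^{-1/\alpha}$ and
$$\Theta=\limsup_{|x|\to\infty}\big(|x|/\varrho(x)\big)^{d+\alpha}\mu\big(B(x,\varrho(x))\big).$$
Then $\|P_t\|_{1\to\infty}<\infty$ for all $t>0$ if and only if $\Theta=0$, and for some $t>0$ if and only if $\Theta<\infty$. The latter is also equivalent to the log-Sobolev inequality $\mu(f^2\log f^2)\le c\,\E(f)$, $\mu(f^2)=1$, for some $c$.
\end{enumerate}
\end{cor}

\begin{cor}\label{C2}
Let $\nu(z)=|z|^{-d-\alpha}$ and $0<t\le1$.
\begin{enumerate}
\item[$(1)$] If $V(x)=\frac{d+\ve}2\log(1+|x|^2)+{\rm const}$ with $\ve>\alpha$, then
$$\beta(t)\asymp\|P_t\|_{1\to\infty}\asymp t^{-\frac d\alpha-\frac{d+\ve}{\ve-\alpha}}.$$
\item[$(2)$] If $V(x)=(1+|x|^2)^\ve+{\rm const}$ with $\ve>0$, then
$$\beta(t)\asymp\|P_t\|_{1\to\infty}\asymp t^{-\frac{d+\alpha}\alpha}\log^{\frac{d+\alpha}{2\ve}}(2/t).$$
\end{enumerate}
\end{cor}

In case (1), the exponent found in \cite{WW,CW,W14} is $\frac d\alpha+\frac{(d+\ve)(2\alpha+d)}{\alpha(\ve-\alpha)}$. It is described as optimal in \cite{CW,W14}, but the corollary shows that it is not. In case (2), the power of $1/t$ in \cite[Corollary 1.5]{WW} is halved. A coincidence of contractivity properties like that in Corollary \ref{C1}(2) was found for intrinsic semigroups of non-local Schr\"odinger operators in \cite{KKL}, under assumptions on the potential.

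Finally we drop all scaling assumptions. Let $\kk=1\wedge\nu$. The condition $\Phi(0)>0$, averaged over unit balls, becomes
\begin{equation}\label{W}
\sup_{x\in\R^d}\mu(B(x,1))/\kk(x)<\infty.
\end{equation}
Put $k=\kk/\int\kk$ and consider the probability densities
$$u_q=(1-q)\sum_{j\ge1}q^{j-1}k^{*j},\qquad 0<q<1.$$
They play the extremal role that exponential distributions play for the classical Poincar\'e inequality.

\begin{thm}\label{T3}
Assume only that $\kk(x+z)\le K\kk(x)$ for some $K$, all $x$ and all $|z|\le1$.
\begin{enumerate}
\item[$(1)$] We have $C_P<\infty$ if \eqref{W} holds, and also if $\e^{-V}=u_q$ for some $q$. Conversely, $C_P<\infty$ implies $\sup_x\mu(B(x,1))/u_q(x)<\infty$ for some $q\in(0,1)$.
\item[$(2)$] The following properties of $\nu$ are equivalent:
\begin{enumerate}
\item[{\rm(a)}] for every $V$, $C_P<\infty$ if and only if \eqref{W} holds;
\item[{\rm(b)}] $u_q/\kk$ is bounded for every $q\in(0,1)$;
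\item[{\rm(c)}] $(\kk*\kk)/\kk$ is bounded and, for every $V$, $C_P<\infty$ if and only if $P_t$ is uniformly ergodic.
\end{enumerate}
\end{enumerate}
\end{thm}

Property (b) says that $k^{*j}\le c_\ve(1+\ve)^jk$ for all $j$ and $\ve>0$. This is Kesten's bound from the theory of subexponential densities \cite{FKZ}. By Theorem \ref{T1}(1), every kernel satisfying (H) with $t_0=\infty$ has properties (a)--(c). By Lemma \ref{green}, tempered kernels do not. For them we determine $\beta(t)$ for small $t$, but we obtain no formula for $C_P$ or for $\xi(t)$ as $t\to\infty$.

The proofs do not use the Lyapunov functions of \cite{WW}. Section 2 bounds the inverse of $1_D-L$ on $L^\infty$ for suitable sets $D$. It adapts Moser's logarithmic estimate, whose non-local versions appear in \cite{Ka,DKP}, to an arbitrary weight. The use of thick sets together with all powers of $L$ is modelled on the proof of the Logvinenko--Sereda theorem in \cite{Ko}. Theorems \ref{T1} and \ref{T2} are proved in Section 3 and the corollaries in Section 4. Section 5, which does not depend on Section 4, proves Theorem \ref{T3}.

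\section{$L^\infty$ estimates for the generator}

Fix $t<t_0$. Replace $\mu$ by its image under $x\mapsto x/\ell$ and $\nu$ by $t\ell^d\nu(\ell\,\cdot)$. This turns $L$ into $tL$ and reduces any statement at time $t$ to the case $t=\ell=1$. Accordingly, in this section $\kk=1\wedge\nu$ satisfies (H1) and (H2) with $\ell=1$. Of (H3) we use only the consequence
\begin{equation}\label{levy}
\int(1\wedge|z|^2)\nu(z)\,\dd z\le2K.
\end{equation}
We write $A,H,a,b$ for the objects at $t=1$ and put $M=\kk*\mu$. Unless stated otherwise, $c,C$ denote positive constants depending only on $d$ and $K$. Note that $\kk(x)\ge K^{-j}$ for $|x|\le j$, $j\in\mathbb N$, and that $0<M(y)\le KM(z)$ for $|y-z|\le1$. Integrating (H2) gives $\int\kk\le K$.

\begin{lem}\label{cover}
$(1)$ Let $\sigma,\tau$ be finite measures and $S$ a Borel set with $\sigma(B(x,1))\le\kk*\tau(x)$ for all $x\in S$. Then $\kk*(1_S\sigma)\le C_0\,\kk*\tau$, where $C_0=2^dK^3/\omega$.

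$(2)$ The function $\phi_z=1\wedge(2-|\cdot-z|)^+$ satisfies $\E(\phi_z)+\mu(\phi_z)\le CM(z)$.
\end{lem}

\begin{proof}
(1) If $B(z,1/2)$ contains a point $x\in S$, it is contained in $B(x,1)$. Hence $\sigma(S\cap B(z,1/2))\le K\kk*\tau(z)$ for every $z$. By (H1), Fubini's theorem and (H2),
$$\kk*(1_S\sigma)(y)\le\frac{2^dK}\omega\int\kk(y-z)\,\sigma(S\cap B(z,1/2))\,\dd z\le C_0\,\kk*\tau(y).$$

(2) We have $\phi_z\le K^2\kk(\cdot-z)$, and $\Gamma(\phi_z)\le2K$ by \eqref{levy}. If $\kk(x-z)<K^{-2}$, then $\phi_z(x)=0$, and $\nu(x-y)=\kk(x-y)\le K^2\kk(x-z)$ for $y\in B(z,2)$. So $\Gamma(\phi_z)\le C\kk(\cdot-z)$ everywhere. Now integrate against $\mu$.
\end{proof}

Call a Borel set $D$ \emph{$\theta$-thick} if $\kk*(1_D\mu)\ge\theta M$ on $\R^d$.

\begin{lem}\label{thick}
$(1)$ The set $H$ is $\frac12$-thick. If $b<\infty$, every $D$ with $\mu(D^c)\le1/(4KC_0b)$ is $\frac14$-thick.

$(2)$ We have
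\begin{equation}\label{good}
\kk*(1_{A^c}\mu)\le C_0K^3\kk.
\end{equation}
If $\mu(B(0,R))\ge3/4$, then every $D$ with $\mu(A\setminus D)=0$ and $\mu(D)\ge1/2$ is $\theta$-thick, where $\theta=\theta(d,K,R)>0$.
\end{lem}

\begin{proof}
(1) Lemma \ref{cover}(1) with $S=H^c$, $\sigma=\mu$ and $\tau=\delta\mu$ gives $\kk*(1_{H^c}\mu)\le M/2$. For $x\in H$,
$$\mu(D^c\cap B(x,1))\le\frac{\mu(B(x,1))}{4KC_0}\le\frac{M(x)}{4C_0}.$$
The same lemma, with $S=H$ and $\sigma=1_{D^c}\mu$, gives $\kk*(1_{H\setminus D}\mu)\le M/4$. Both claims follow.

(2) For \eqref{good}, take $S=A^c$, $\sigma=\mu$, and let $\tau$ be the mass $K^3$ at the origin. Since $\mu(D\cap B(0,R))\ge1/4$, (H1) gives $\kk*(1_D\mu)\ge\frac14K^{-R-1}\kk$. Together with \eqref{good}, this yields $\kk*(1_{D^c}\mu)\le4C_0K^{R+4}\,\kk*(1_D\mu)$.
\end{proof}

The following is the main estimate.

\begin{prp}\label{key}
There is $N=N(d,K,\theta)$ with the following property. If $D$ is $\theta$-thick, then $1_D-L$ has a positivity preserving inverse $U$ on $L^2(\mu)$, with $U1_D=1$ and $\|U\|_{p\to p}\le N$ for $p=1,2,\infty$.
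\end{prp}

\begin{proof}
The operator $G=(1+1_D-L)^{-1}$ is symmetric and positivity preserving. Put $h=G1_D\in\D$. Since $L1=0$, we have $G1+h=1$. Hence $0\le h\le1$ and
\begin{equation}\label{super}
\E(h,\psi)\ge\mu(1_D\psi)-2\mu(h\psi),\qquad 0\le\psi\in\D.
\end{equation}
It suffices to prove $h\ge s$ for some $s=s(d,K,\theta)>0$. Indeed, then $\|G\|_{\infty\to\infty}\le1-s$, the same bound holds on $L^1$ and $L^2$ by symmetry and interpolation, and $U=\sum_{j\ge1}G^j$ has the stated properties.

(a) \emph{A lower bound for averages of $h$.} Fix $z$, and let $\phi=\phi_z$ and $u=h+\ve$ with $\ve>0$. Set
$$Q(x,y)=\phi(y)\sqrt{u(x)/u(y)}-\phi(x)\sqrt{u(y)/u(x)}.$$
Expanding the square gives the ground state identity (cf. \cite{FS})
$$(u(x)-u(y))\Big(\frac{\phi(x)^2}{u(x)}-\frac{\phi(y)^2}{u(y)}\Big)=(\phi(x)-\phi(y))^2-Q(x,y)^2.$$
The bounded functions in $\D$ form an algebra containing $1/u$, so we may take $\psi=\phi^2/u$ in \eqref{super}. By Lemma \ref{cover}(2),
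\begin{equation}\label{log}
\int_{D\cap B(z,1)}\frac{\dd\mu}u+\iint Q(x,y)^2\nu(x-y)\,\dd y\,\mu(\dd x)\le\E(\phi)+2\mu(\phi^2)\le CM(z).
\end{equation}
As $z$ is arbitrary, Lemma \ref{cover}(1) gives $\kk*(1_Du^{-1}\mu)\le CM$. By thickness and the Cauchy--Schwarz inequality, $\theta^2M^2\le CM\cdot\kk*(u\mu)$. That is,
\begin{equation}\label{mean}
\kk*(u\mu)\ge c\theta^2M.
\end{equation}

For $y\in B(z,1)$ we have $u(x)/u(y)\le2Q(x,y)^2+2$. This is clear if $u(x)\le u(y)$, and otherwise $\sqrt{u(x)/u(y)}\le|Q(x,y)|+1$ because $\phi(y)=1$. Multiply by $\kk(x-y)\le\nu(x-y)$ and integrate. By \eqref{log},
$$\int_{B(z,1)}\frac{\kk*(u\mu)(y)}{u(y)}\,\dd y\le CM(z).$$
By \eqref{mean} the numerator is at least $c\theta^2M(z)$, so the weight cancels and $\int_{B(z,1)}u^{-1}\dd y\le C\theta^{-2}$. Apply the Cauchy--Schwarz inequality and let $\ve\to0$ to obtain
\begin{equation}\label{avg}
\int_{B(z,1)}h(y)\,\dd y\ge c_1\theta^2,\qquad z\in\R^d,
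\end{equation}
with $c_1=c_1(d,K)>0$.

(b) \emph{A minimum principle.} Let $s>0$ and $w=(s-h)^+\in\D$. Then
$$(h(x)-h(y))(w(x)-w(y))\le-w(x)(h(y)-s)^+.$$
Indeed, the left side is never positive, and the right side vanishes unless $h(x)<s<h(y)$, in which case $w(y)=0$. Since $\nu\ge1/K$ on the unit ball, \eqref{super} and \eqref{avg} give
$$-2s\,\mu(w)\le\E(h,w)\le-K^{-1}(c_1\theta^2-\omega s)\,\mu(w).$$
For $s<c_1\theta^2/(2K+\omega)$ this forces $\mu(w)=0$, so $h\ge s$.
\end{proof}

We now choose the set $D$ according to the function being estimated.

\begin{prp}\label{sup}
Let $\ve>0$. Suppose that every $D$ with $\mu(D^c)\le\ve$ is $\theta$-thick, and let $N=N(d,K,\theta)$. Then $\|E_{1/(4N)}\|_{2\to\infty}\le4\ve^{-1/2}$, and
\begin{equation}\label{smooth}
\|P_{3s}f\|_\infty\le\frac Ns\|f\|_\infty+2\ve^{-1/2}\|P_sf\|_2,\qquad s>0,\ f\in L^\infty(\mu).
\end{equation}
\end{prp}

\begin{proof}
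Let $g$ be in the range of $E_{1/(4N)}$, and put $F=\sum_{j\ge0}(2N)^j|L^jg|$. Then $\|F\|_2\le2\|g\|_2$. With $\Lambda=2\ve^{-1/2}\|g\|_2$, the set $D=\{F\le\Lambda\}$ is $\theta$-thick by Chebyshev's inequality. From $L^jg=U(1_DL^jg-L^{j+1}g)$ we get
$$F\le U(1_DF)+(2N)^{-1}UF\le\Lambda+(2N)^{-1}UF.$$
Iteration gives $F\le2\Lambda+(2N)^{-j}U^jF$ for every $j$, and the last term tends to $0$ in $L^2(\mu)$. Thus $|g|\le2\Lambda$, which is the first claim.

For \eqref{smooth}, put $F=|P_{2s}f|+\int_{2s}^{3s}|LP_rf|\,\dd r$. For $r\in[2s,3s]$ we have $|P_rf|\le F$ and $\|LP_rf\|_2\le s^{-1}\|P_sf\|_2$. So $\|F\|_2\le2\|P_sf\|_2$, and $D=\{F\le\Lambda\}$ is $\theta$-thick for $\Lambda=2\ve^{-1/2}\|P_sf\|_2$. Let $P_r^D=\e^{r(L-1_D)}$. This semigroup is sub-Markovian and $\int_0^\infty P_r^D\dd r=U$. By Duhamel's formula,
$$P_{3s}f=P_s^DP_{2s}f+\int_0^sP_r^D(1_DP_{3s-r}f)\,\dd r.$$
The integral is at most $\Lambda U1_D=\Lambda$ in absolute value. Since $P_r^D1$ decreases in $r$, we also have $sP_s^D1\le U1\le N$. This proves \eqref{smooth}.
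\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We use the identity $\|S^2\|_{1\to\infty}=\|S\|_{1\to2}^2=\|S\|_{2\to\infty}^2$ for self-adjoint $S$. Since $\|f-E_\lambda f\|_2^2\le\lambda^{-1}\E(f)$,
\begin{equation}\label{easy}
\beta(1/\lambda)\le\|E_\lambda\|_{1\to\infty},\qquad \xi(1/\lambda)\le\|E_\lambda-\mu\|_{\infty\to2}^2.
\end{equation}
All four quantities are non-decreasing in $\lambda$, so the constants obtained below may be replaced by a common larger one.

\begin{proof}[Proof of Theorem \ref{T1}]
We first prove (2) and (3), for which we may take $t=\ell=1$. In both, the first inequality is \eqref{easy}.

(2) If $b<\infty$, Lemma \ref{thick}(1) and Proposition \ref{sup} give $\|E_c\|_{1\to\infty}\le Cb$. Conversely, let $x\in H$ and $m=\mu(B(x,1))\ge\delta M(x)$. Testing with $\phi_x$ and using Lemma \ref{cover}(2), we get $m\le Csm+C^2\beta(s)m^2$ for $s>0$. With $s=1/(2C)$ this gives $b\le2C^2\beta(s)$.

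(3) \emph{Upper bound.} Integrate \eqref{good} over $\{|x|>R-1\}$. By (H3),
$$\mu(A^c\setminus B(0,R))\le C/\log(1+(R-1)^2),\qquad R>1.$$
Fix $R=R(d,K)$ so that the right side is at most $1/8$. Let $\theta$ be as in Lemma \ref{thick}(2) and let $N=N(d,K,\theta)$. Since $\|E_\lambda-\mu\|_{\infty\to2}\le1$, we may assume $a\le\frac18\wedge\frac1{4N}$. Then $\mu(B(0,R))\ge3/4$.

Let $g$ be in the domain of $L$ with $\mu(g)=0$, and let $m$ be a median of $g$. The set $D=A\cup\{g\le m\}$ is $\theta$-thick, and
$$g-m=U\big(1_D(g-m)-Lg\big)\le U\big(1_A|g-m|+|Lg|\big).$$
The same argument applies to $-g$. Adding the resulting bounds for the positive and negative parts,
$$\|g-m\|_1\le2N\big(\sqrt a\,\|g\|_2+a|m|+\|Lg\|_1\big).$$
Since $|m|\le\|g-m\|_1$ and $2Na\le1/2$, it follows that
\begin{equation}\label{L1}
\|g\|_1\le8N\big(\sqrt a\,\|g\|_2+\|Lg\|_1\big).
\end{equation}
Let $\lambda=1/(16N)$ and $X=\|E_\lambda-\mu\|_{2\to1}\le1$. The operator $L$ preserves the range of the orthogonal projection $E_\lambda-\mu$ and has norm at most $\lambda$ there. Hence \eqref{L1} gives $X\le8N\sqrt a+X/2$. By duality, $\|E_\lambda-\mu\|_{\infty\to2}=X\le16N\sqrt a$.

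\emph{Lower bound.} Assume $a>0$. Let $\{z_j\}$ be a maximal subset of $A$ with mutual distances at least $1$, and put $f=\sup_j\phi_{z_j}$. Then $f=1$ on $\bigcup_jB(z_j,1)\supset A$. Since $K^3\kk(z_j)<1$, we have $|z_j|>3$, so $f=0$ on $B(0,1)$. By \eqref{good} and the definition of $A$,
$$M(z_j)\le\kk*(1_A\mu)(z_j)+C_0\,\mu(B(z_j,1)).$$
The balls $B(z_j,1)$ have bounded overlap, and $\sum_j\kk(z_j-\cdot)\le C\int\kk$ by (H1). Therefore
$$\E(f)\le\sum_j\E(\phi_{z_j})\le C\sum_jM(z_j)\le C\mu(f^2).$$
Let $\chi$ be one of the $2d$ functions $1\wedge(\pm x_i)^+$. Then
$$\E(f\chi)\le2\E(f)+2\mu(f^2\Gamma(\chi))\le C\mu(f^2).$$
The function $f\chi$ takes values in $[0,1]$ and vanishes on a half-space of measure $1/2$, so its variance is at least $\mu(f^2\chi^2)/2$. Also $\sum_\chi\chi^2\ge1$ outside $B(0,1)$. Hence
$$\mu(f^2)\le4d\big(Cs\,\mu(f^2)+\xi(s)\big),\qquad s>0.$$
With $s=1/(8dC)$ we obtain $a\le\mu(f^2)\le8d\,\xi(s)$.

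(1) Bounded functions are dense in $\D$, so $\xi(s)=0$ exactly when $s\ge C_P$. Thus (3) gives $T/C\le C_P\le CT$. By symmetry and interpolation,
$$\|P_t-\mu\|_{\infty\to\infty}\ge\|P_t-\mu\|_{2\to2}=\e^{-t/C_P}.$$
For the upper bound, assume $C_P<\infty$. By (3), $a(r)=0$ for $r=CC_P$. Rescale so that $r=\ell_r=1$. By the proof of (3), the spectral gap is then at least $c$, and every $D$ with $\mu(D)\ge1/2$ is $\theta$-thick with $\theta=\theta(d,K)$. So \eqref{smooth} gives
\begin{equation}\label{UE}
\|P_{3s}f\|_\infty\le\big(N/s+3\e^{-cs}\big)\|f\|_\infty,\qquad \mu(f)=0.
\end{equation}
Hence $\|P_{s_0}-\mu\|_{\infty\to\infty}\le1/2$ for some $s_0=s_0(d,K)$, and by the semigroup property $\|P_s-\mu\|_{\infty\to\infty}\le4\cdot2^{-s/s_0}$ for all $s>0$. Undoing the scaling finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By the spectral theorem, $\|P_{t/2}f\|_2^2=\int_0^\infty t\e^{-\lambda t}\|E_\lambda f\|_2^2\,\dd\lambda$. Hence
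\begin{equation}\label{lap}
\sup_{\lambda>0}\e^{-\lambda t}\|E_\lambda f\|_2^2\le\|P_{t/2}f\|_2^2\le2\sup_{\lambda>0}\e^{-\lambda t/2}\|E_\lambda f\|_2^2.
\end{equation}
Take the supremum over $\|f\|_1\le1$, and let $C\ge1$ be the constant of Theorem \ref{T1}. The lower bound for $\|P_t\|_{1\to\infty}$ follows from $b(r)\le C\beta(r/C)\le C\|E_{C/r}\|_{1\to\infty}$. On the right of \eqref{lap}, monotonicity lets us restrict to $\lambda=1/(Cr)$ with $r\le t$, at the cost of a factor $\sqrt\e$. The upper bound then follows from Theorem \ref{T1}(2). For the second estimate, apply \eqref{lap} at time $2t$ to $f-\mu(f)$ with $\|f\|_\infty\le1$, and use Theorem \ref{T1}(3) in the same way.

Suppose that $\beta$ is finite everywhere. Then $b$ is finite and each $E_\lambda$ maps $L^2$ boundedly into $L^\infty$. So $E_\lambda$ is a Hilbert--Schmidt projection and has finite rank, and $P_s$ is compact on $L^2$. After scaling, \eqref{smooth} and Lemma \ref{thick}(1) give
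$$\|P_{3s}f\|_\infty\le C(r/s)\|f\|_\infty+C\sqrt{b(r)}\,\|P_sf\|_2,\qquad 0<r<t_0.$$
Any bounded sequence in $L^\infty$ has a subsequence $f_j$ for which $P_sf_j$ converges in $L^2$. As $r$ is arbitrary, $P_{3s}f_j$ is Cauchy in $L^\infty$. Compactness on $L^1$ follows from Schauder's theorem.
\end{proof}

\section{Proofs of Corollaries}

In this section $n=d+\alpha$, $\ell=t^{1/\alpha}$ and $\kk_t(z)=1\wedge(\ell/|z|)^n$. Constants may depend on $V$. Let $t\le1$ and $R(t)=1+\sup_{x\in H_t}|x|$. Keeping only the contribution of $B(0,1)$ to $\kk_t*\mu$, we get
\begin{equation}\label{in}
\mu(B(x,\ell))\ge c\Big(\frac\ell{1+|x|}\Big)^n\quad(x\in H_t),\qquad\text{so}\qquad b(t)\le C\Big(\frac{R(t)}\ell\Big)^n.
\end{equation}
On the other hand, Lemma \ref{thick}(1) gives
\begin{equation}\label{out}
\mu(B(x,\ell))\le\kk_t*\mu(x)\le2\kk_t*(1_{H_t}\mu)(x)\le2(2\ell/|x|)^n,\qquad |x|\ge2R(t).
\end{equation}

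\begin{proof}[Proof of Corollary \ref{C1}]
(1) For $|x|\ge1$ we have $\Phi(|x|-1)\,\mu(B(x,\ell))\le C\ell^d(1+|x|)^{-n}$. If also $x\in H_t$, then \eqref{in} gives $\Phi(|x|-1)<C/t$. So $R(t)\le2+\Phi^{-1}(C/t)$, and the claim follows from \eqref{in} and Theorem \ref{T1}(2).

(2) Put $\tau=\limsup_{t\to0}t\log R(t)$. If $b(t)<\infty$ for one $t\le1$, then $H_t$ is bounded, and \eqref{out} and a covering give \eqref{W}. In turn, \eqref{W} gives $b(t)\ge cR(t)^n$ for all $t\le1$. Together with \eqref{in}, this shows that
$$\limsup_{t\to0}t\log b(t)=n\tau.$$
If $\tau<\infty$, then $b$ is bounded on $[r,\infty)$ for each $r>0$, by Theorem \ref{T1}(2) and the monotonicity of $\beta$. By Theorem \ref{T2}, $\|P_t\|_{1\to\infty}$ is therefore finite for all $t$ exactly when $\tau=0$, and for some $t$ exactly when $\tau<\infty$.

The log-Sobolev inequality holds if and only if $C_P<\infty$ and $\beta(t)\le\exp(C(1+1/t))$ for some $C$ and all $t$; see \cite[Corollary 3.3.4]{Wbook} and Rothaus' lemma. By the above and Theorem \ref{T3}(1), this too is equivalent to $\tau<\infty$.

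It remains to compare $\tau$ with $\Theta$. Let $s\in(0,\infty)$. Suppose $\tau<s$. For large $|x|$ and $t=s/\log|x|$, we have $R(t)\le|x|/4$ and $\ell=s^{1/\alpha}\varrho(x)$. Cover $B(x,\varrho(x))$ by at most $C(1+s^{-d/\alpha})$ balls of radius $\ell$ centred in it. Then \eqref{out} gives
$$\Theta\le C(s+s^{n/\alpha}).$$
Suppose instead $\tau>s$. Then there are $t\to0$ and $x\in H_t$ with $\log|x|\ge s/t$, that is, $\varrho(x)\le s^{-1/\alpha}\ell$. Cover $B(x,\ell)$ by at most $C(1+\ell/\varrho(x))^d$ balls $B(y,\varrho(y))$ with $|y-x|\le1$. Then \eqref{in} gives
$$c\le\Theta\,(s^{-1}+s^{-n/\alpha}).$$
The constants do not depend on $s$. So $\tau$ and $\Theta$ vanish together and are finite together.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $\Psi(t)$ be the asserted order and $R=\Phi^{-1}(1/t)$. For small $t$ we have $R\asymp t^{-1/(\ve-\alpha)}$ in case (1) and $R\asymp\log^{1/(2\ve)}(1/t)$ in case (2). In both cases $\Psi(t)\asymp(R/\ell)^n$, and the proof of Corollary \ref{C1}(1) gives $b\le C\Psi$ on $(0,1]$. Since $\Psi(r)/\Psi(t)$ is bounded by a power of $t/r$ for $r\le t$, the upper bounds follow from Theorems \ref{T1} and \ref{T2}.

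For the lower bounds we may take $t$ small, since $\beta\ge1$. Let $|x|=R$, so that $\e^{-V(x)}\asymp tR^{-n}$. Put $r_0=1$ in case (1) and $r_0=R^{-2\ve}$ in case (2). Then $\ell\le r_0$, and the oscillation of $V$ on $B(x,r_0)$ is bounded. Hence $\mu(B(x,\ell))\asymp(\ell/R)^n$. Splitting the integral into $B(x,r_0)$, $B(0,R/2)$ and the rest,
$$\kk_t*\mu(x)\le C\ell^d\e^{-V(x)}+(2\ell/R)^n+C\ell^nr_0^{-\alpha}\sup_{|y|\ge R/2}\e^{-V(y)}\le C(\ell/R)^n.$$
Assumption (H) persists when $K$ is enlarged, and for $K$ large, independently of $t$, we get $x\in H_t$. Thus $b(t)\ge c\Psi(t)$, and $\beta(t)\ge c\Psi(t)$ by Theorem \ref{T1}(2). Finally, $\beta(t)\le\e\|P_t\|_{1\to\infty}$ by \eqref{easy} and \eqref{lap}.
\end{proof}

\section{The Poincar\'e inequality for general L\'evy kernels}

We now assume only the hypothesis of Theorem \ref{T3}. Constants may depend on $\nu$, $V$ and the fixed parameters. The densities $u_q$ are even and bounded, and they satisfy
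\begin{equation}\label{uq}
u_q\ge(1-q)k,\qquad k*u_q\le u_q/q,\qquad u_q(x+z)\le Ku_q(x)\quad(|z|\le1).
\end{equation}
Since $\kk$ is integrable and comparable at nearby points, it tends to $0$ at infinity. So $\nu=\kk$ outside a ball. Write $p_R=\int_{B(0,R)}k$.

\begin{lem}\label{green}
For every $\ve>0$ there are $q\in(0,1)$ and $c>0$ with $u_q(x)\ge c\,\e^{-\ve|x|}$ for all $x$.
\end{lem}

\begin{proof}
Let $\gamma>0$ be the least eigenvalue of $\Sigma=\int_{B(0,1)}z\otimes z\,k(z)\dd z$. Fix $\eta\in(0,1)$ with $5\eta<\gamma\ve$, and fix $R\ge1$ with $p_R\ge\e^{-\eta^2}$. For $|v|\le\eta$ put
$$k_v(z)=p_R^{-1}k(z)1_{\{|z|<R\}}\big(1+\langle v,z\rangle1_{\{|z|<1\}}\big).$$
As $k$ is even, $k_v$ is a probability density with mean $p_R^{-1}\Sigma v$. By Jensen's inequality,
$$\int k_v\log\frac{k_v}k\le\log\int\frac{k_v^2}k\le\log\frac{1+\eta^2}{p_R}\le2\eta^2.$$
Given $x\ne0$, let $j=\lceil|x|/(\gamma\eta)\rceil$ and $v=p_R\Sigma^{-1}x/j$. By Chebyshev's inequality, $k_v^{*j}$ gives mass at least $1/2$ to $B=B(x,2R\sqrt j)$. Its entropy relative to $k^{*j}$ is at most $2j\eta^2$. The inequality $Q(B)\log(1/P(B))\le{\rm Ent}(Q|P)+\log2$, valid for probability measures $P,Q$, yields $\int_Bk^{*j}\ge\frac14\e^{-4j\eta^2}$. With $q=\e^{-\eta^2}$ we get $\int_Bu_q\ge\frac{1-q}4\e^{-5j\eta^2}$. By the last property in \eqref{uq},
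$$u_q(x)\ge\exp\big(-5\eta|x|/\gamma-C\sqrt{1+|x|}\big),$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) \emph{Sufficiency.} We begin with a direct comparison in the spirit of \cite{W14}. Let $f\in\D$ and let $m$ be its $\mu$-average over $B(0,1)$. Since $\kk(y)\le K\nu(x-y)$ for $|x|<1$, Jensen's inequality gives
\begin{equation}\label{hardy}
\int(f(y)-m)^2\kk(y)\,\dd y\le\frac K{\mu(B(0,1))}\,\E(f).
\end{equation}
Averaging $(f(x)-m)^2\le2(f(x)-f(y))^2+2(f(y)-m)^2$ over $y\in B(x,1)$, we get
$$\mu((f-m)^2)\le C\E(f)+C\int(f(y)-m)^2\mu(B(y,1))\,\dd y.$$
So \eqref{W} implies $C_P<\infty$.

Now let $\e^{-V}=u_q$, and let $S_j$ be the random walk from $0$ with step density $k$. With norms taken on its probability space, put $e_1=\|f(S_1)-m\|_2$ and $e_j=\|f(S_j)-f(S_{j-1})\|_2$ for $j\ge2$. By \eqref{hardy} and $k\le C\nu$, we have $\sum_jq^je_j^2\le C\E(f)$. Young's inequality for sequences gives
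$$\mu((f-m)^2)\le C\sum_{j\ge1}\Big(\sum_{i\le j}q^{(j-i)/2}q^{i/2}e_i\Big)^2\le\frac C{(1-\sqrt q)^2}\sum_{i\ge1}q^ie_i^2.$$
Hence $C_P<\infty$.

\emph{Necessity.} The argument is a pointwise version of the classical proof that a spectral gap forces exponential tails \cite{GM}. Assume $C_P<\infty$ and let $w=u_q*\e^{-\ve|\cdot|}$. Then $w$ is even and bounded, $\log w$ is $\ve$-Lipschitz, and $k*w\le w/q$. In particular,
$$\int_{|z|\ge R}w(x+z)k(z)\,\dd z\le\big(q^{-1}-p_R\e^{-\ve R}\big)w(x).$$
Take $R$ so large that $\nu=\kk$ on $\{|z|\ge R\}$, and use $(\sqrt s-\sqrt r)^2\le s+r$ on that set. Then
$$\frac{\Gamma(\sqrt w)}w\le\int_{|z|<R}(\e^{\ve|z|}-1)^2\nu(z)\,\dd z+\big(q^{-1}-p_R\e^{-\ve R}+1-p_R\big)\int\kk.$$
Choose $R$ large, and then $\ve$ and $1-q$ small, so that the right side is at most $1/(2C_P)$.

For $f=\sqrt{w(\cdot-x)}$, the Poincar\'e inequality now gives $\mu(f^2)\le2\mu(f)^2$. Fix $r$ with $\mu(B(0,r)^c)\le1/8$. Then
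$$\mu(f)\le\sup_{B(0,r)}f+\sqrt{\mu(f^2)/8}\le\e^{\ve r/2}\sqrt{w(x)}+\tfrac12\mu(f).$$
Consequently $\e^{-\ve}w(0)\,\mu(B(x,1))\le\mu(f^2)\le8\e^{\ve r}w(x)$ for all $x$. By Lemma \ref{green}, $w\le Cu_q*u_{q'}$ for some $q'<1$. Comparing the coefficients of $k^{*j}$ gives $u_q*u_{q'}\le Cu_{q''}$ for $q\vee q'<q''<1$. This proves (1).

(2) The equivalence of (a) and (b) follows from (1) and the last property in \eqref{uq}.

\emph{(b) implies (c).} We have $\kk*\kk\le Cu_{1/2}\le C\kk$. Uniform ergodicity implies $C_P<\infty$ by interpolation. Conversely, if $C_P<\infty$, then \eqref{W} holds. Enlarge $K$ so that the assumptions of Section 2 hold and $A=\emptyset$, and choose $R$ with $\mu(B(0,R))\ge3/4$. Lemma \ref{thick}(2) and \eqref{smooth} give \eqref{UE} with $c=1/C_P$. So $P_t$ is uniformly ergodic.

\emph{(c) implies (b).} Suppose that $\kk*\kk\le C\kk$ but $u_q/\kk$ is unbounded for some $q$. Let $\chi$ be a smooth probability density supported in $B(0,1)$, and put
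$$\rho=\chi*u_q,\qquad g=(1-q)(\chi*k)/\rho,\qquad \mu(\dd x)=\rho(x)\,\dd x.$$
By \eqref{uq}, $\rho\asymp u_q$, so $C_P<\infty$ by (1). Moreover $0<g\le1$, $\inf g=0$ and $\kk*(g\rho)\le Cg\rho$. The first and second derivatives of $\log\rho$ and $\log g$ are bounded, as one sees by differentiating $\chi$ and using the comparability of $u_q$ and of $k$ at nearby points. We show that $P_t$ is not uniformly ergodic.

Let $f=g^s$ with $s\in(0,1)$. Its first and second derivatives are bounded by $Cs$. Fix $R\ge1$ with $\nu=\kk$ on $\{|z|\ge R\}$, and for $\ve\in(0,1)$ put
$$L_\ve f(x)=\int_{|z|>\ve}\big(f(x+z)-f(x)\big)\Big(1+\frac{\rho(x+z)}{\rho(x)}\Big)\nu(z)\,\dd z.$$
On $\{|z|<R\}$ the second factor is $2+O(|z|)$. By Taylor's formula and the evenness of $\nu$, this region contributes at most $Cs$. By concavity, $f(x+z)-f(x)\le s\,g(x)^{s-1}g(x+z)$. So the region $\{|z|\ge R\}$ contributes at most
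$$\int(1\wedge Cs|z|)\kk(z)\,\dd z+s\,g(x)^{s-1}\frac{\kk*(g\rho)(x)}{\rho(x)}\le\int(1\wedge Cs|z|)\kk(z)\,\dd z+Cs.$$
Thus $L_\ve f\le\eta(s)$, where $\eta(s)$ is independent of $\ve$ and tends to $0$ as $s\to0$.

For bounded $\psi\ge0$ in $\D$, the part of $-\E(f,\psi)$ coming from $|x-y|>\ve$ equals $\mu(\psi L_\ve f)$. Letting $\ve\to0$ gives $-\E(f,\psi)\le\eta(s)\mu(\psi)$. Apply this to $P_r\psi$ and integrate over $r\in(0,t)$ to get $P_tf\le f+t\eta(s)$. Since $f$ is continuous with infimum $0$,
$$\|P_t-\mu\|_{\infty\to\infty}\ge\mu(g^s)-t\eta(s).$$
The right side tends to $1$ as $s\to0$, for every $t$. So $P_t$ is not uniformly ergodic, and (c) fails.
\end{proof}

\end{document}
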